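# A SHORT PROOF OF BRIN'S UBIQUITY THEOREM FOR THOMPSON'S GROUP $F$

Claude

*Autonomous unpublished manuscript*

AMS Classification (2020): primary 20F65; secondary 37E05

## 0. INTRODUCTION

Thompson's group $F$ is most often met as a subgroup of $PL_o(I)$, the group of increasing homeomorphisms of the unit interval that are piecewise linear with finitely many pieces. Brin [3] showed that it is hard to avoid there: a subgroup of $PL_o(I)$ contains a copy of $F$ as soon as one of its elements moves points near exactly one end of a component of the subgroup's support. This Ubiquity Theorem (Theorem 1 below) has become a standard tool in the study of $PL_o(I)$; see for example [1, 6].

The theorem is easy when the support is connected. The difficulty is to control all the components at once, and we know of two earlier ways to do so. Brin sorts the components by types and signs and modifies a pair of generators in eleven steps. These involve two extremal choices, wreath products and a closing calculation in $F$. Hyde and Moore [6] deduce the theorem from a dichotomy for subgroups of $PL_o(I)$, whose proof constructs equivariant monotone maps between components.

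We give a proof that needs none of this apparatus. We compare an element with its conjugate by a single element that displaces a suitable compact interval in every component. High powers of the two then behave in one of only three ways on each component of the support of the group they generate. Repeating the construction once removes the one unwanted behavior. The only results we quote are textbook facts about $F$.

## 1. STATEMENT

Let $I=[0,1]$. As in [3], homeomorphisms act on the right and $g^f=f^{-1}gf$. The commutator subgroup of a group $G$ is written $G'$. Thompson's group has the presentation

$$F=\langle g_0,g_1\mid g_1^{g_0g_0}=g_1^{g_0g_1},\ \ g_1^{g_0g_0g_0}=g_1^{g_0g_0g_1}\rangle \tag{1}$$

(see [5, Section 3]). We use two facts about it.

**(F1)** *Every non-trivial normal subgroup of $F$ contains $F'$* [5, Thm. 4.3].

**(F2)** *$F'$ contains a copy of $F$.* In the usual realization of $F$ on $I$, the elements supported in $[\frac14,\frac12]$ form such a copy [5, Thm. 4.1 and Lemma 4.4].

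Let $H$ be a subgroup of $PL_o(I)$. Its *support* is the set of points moved by at least one of its elements, and its *orbitals* are the components of the support. The same terms are used for an element $h$, by way of the group $\langle h\rangle$. An orbital $A$ of $H$ is an $H$-invariant open interval, and the *projection* $H_A$ is the group obtained by restricting $H$ to $A$. An element $h\in H$ *approaches* an end $e$ of $A$ if $e$ is also an end of an orbital of $h$ inside $A$.

**Theorem 1** (Brin [3]). *If an element of a subgroup $H$ of $PL_o(I)$ approaches exactly one end of some orbital of $H$, then $F$ embeds in $H$.*

## 2. ARGUMENTS

"Near an end" of an interval will always mean on a one-sided neighborhood of that end inside the interval. Piecewise linearity enters only through two observations.

**(P1)** An element $h$ of $PL_o(I)$ has finitely many orbitals, and its non-zero powers have the same ones. So a finitely generated subgroup has finitely many orbitals. Also, if $h\in H$ does not approach an end of an orbital of $H$, then $h$ is the identity near that end.

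**(P2)** Near an end $e$ of an orbital of $H$, every element of $H$ has the form $x\mapsto e+\lambda(x-e)$. These maps commute, so elements that are conjugate in $H$ agree near $e$.

We begin with the source of our copies of $F$. It is in substance [3, Lemma 2.1(ii)], and is close to the two-chain criterion of [7].

**Lemma 2.1.** *Let $f$ and $g$ be increasing homeomorphisms of an open interval $B$. Suppose that $f$ has no fixed point, that $g$ is the identity near one end of $B$, and that $g=f$ near the other. Then $\langle f^n,g^n\rangle\cong F$ for all large $n$.*

*Proof.* Write $B=(c,e)$. After reflecting $B$ if necessary, there are $p,q\in B$ with $g$ the identity on $(c,p]$ and $g=f$ on $[q,e)$. Inverting both maps beforehand if necessary, we may assume that $f$ moves points to the right. For all large $n$ we have $pf^n\ge q$. For such an $n$, put $g_0=f^n$ and $g_1=g^n$.

Since $f$ maps $[q,e)$ into itself, $g_0$ and $g_1$ agree on $[q,e)$. This interval contains the supports of $g_1^{g_0}$ and $g_1^{g_0g_0}$, so conjugating either of these by $g_0$ has the same effect as conjugating it by $g_1$. These are the relations in (1). The infimum of the support of $g_1$ lies in $B$ and is moved by $g_0$, so $g_1^{g_0}\ne g_1$. Thus $\langle g_0,g_1\rangle$ is a non-abelian quotient of $F$, and by (F1) it is isomorphic to $F$. □

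This lemma only finds $F$ in a projection. The next one passes from projections to the group itself. It is the usual argument for subdirect products, and it spares us any need to match generators of $F$ across different orbitals.

**Lemma 2.2.** *Let $G\le PL_o(I)$ have finitely many orbitals. Suppose that each projection of $G$ is cyclic or isomorphic to $F$, and that at least one is isomorphic to $F$. Then $F$ embeds in $G$.*

*Proof.* We have $G'\neq1$. Among the non-trivial normal subgroups of $G$ contained in $G'$, choose $N$ acting non-trivially on the fewest orbitals of $G$, and let $B$ be one of those orbitals. The kernel of $N\to G_B$ is normal in $G$ and acts non-trivially on fewer orbitals, so it is trivial. Hence $N$ is isomorphic to a non-trivial normal subgroup of $G_B$ lying in $(G_B)'$. So $G_B$ is not cyclic, and $G_B\cong F$. By (F1) and (F2), $N$ contains a copy of $F$. □

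To reach the situation of Lemma 2.2, we must move points in several orbitals at once. The following lemma is due to Bleak, Kassabov and Matucci [2, Section 3]. It also appears in [6, Section 2], where it is traced back to Brin and Squier [4]. We include a short proof.

**Lemma 2.3.** *Let $A_1,\dots,A_m$ be distinct orbitals of $H\le PL_o(I)$, and let $K_i\subseteq A_i$ be compact. Then there is an $s\in H$ with $K_is\cap K_i=\emptyset$ for all $i$.*

*Proof.* We induct on $m$, the case $m=0$ being vacuous. Enlarge $K_m$ to an interval $[x,y]\subseteq A_m$. The supremum of the orbit of $x$ is fixed by $H$, so it is the right end of $A_m$. Thus $xu>y$ for some $u\in H$.

By induction, some $v\in H$ moves $K_iu\cup K_iu^{-1}$ off itself for every $i<m$. So does $v^{-1}$, and we may therefore assume that $yv\ge y$. Put $s=uvu$. For $i<m$, the set $K_iuv$ misses $K_iu^{-1}$, so $K_is$ misses $K_i$. Finally, $xuv>yv\ge y\geq x$, so $xs>xu>y$, and $K_ms$ misses $K_m$. □

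We come to the main construction.

**Lemma 2.4.** *Let $h\in H\le PL_o(I)$ approach exactly one end of some orbital of $H$. Then there are $f,g\in H$ such that every orbital $B$ of $G=\langle f,g\rangle$ satisfies one of the following, and at least one satisfies* (ii).

(i) *$G_B$ is cyclic.*

(ii) *$G_B\cong F$, and $f^{-1}g$ approaches exactly one end of $B$.*

(iii) *$B$ is an orbital of $H$, $h$ approaches both ends of $B$, and $f^{-1}g$ approaches neither.*

*Proof.* By (P1), only finitely many orbitals $A$ of $H$ meet the support of $h$. For each of them, let $K_A$ be the convex hull of those points of $A$ that are ends of orbitals of $h$. This is a compact subinterval of $A$, possibly a point or empty. Lemma 2.3 gives an $s\in H$ with $K_As\cap K_A=\emptyset$ for all these $A$. Put

$$f=h^n,\qquad g=(h^s)^n,$$

where $n\ge1$ is to be chosen large. The orbitals of $G=\langle f,g\rangle$ do not depend on $n$, and each lies in one of these $A$. Fix $A=(a,b)$ and write $K=K_A$.

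*Suppose that $h$ approaches neither end of $A$.* Within $A$, the support of $f$ lies in $K$ and that of $g$ lies in $Ks$. These sets are disjoint, so every orbital of $G$ in $A$ satisfies (i).

*Suppose that $h$ approaches both ends of $A$.* Within $A$, the fixed points of $f$ lie in $K$ and those of $g$ lie in $Ks$. So $G$ fixes no point of $A$, and $A$ is an orbital of $G$. By (P2), $f$ and $g=f^s$ agree near both ends of $A$. Thus $A$ satisfies (iii).

*Suppose that $h$ approaches exactly one end of $A$,* which by symmetry we take to be $b$. Write $K=[x,y]$. Then $h$ is the identity on $(a,x]$ and has $(y,b)$ as an orbital, while $h^s$ is the identity on $(a,xs]$ and has $(ys,b)$ as an orbital. By (P2), $h$ and $h^s$ agree near $b$. Since $Ks$ misses $K$, either $y<xs$ or $ys<x$.

If $y<xs$, then $B=(y,b)$ is an orbital of $G$, and Lemma 2.1 applies to the restrictions of $h$ and $h^s$ to $B$. So $G_B\cong F$ for all large $n$. The element $f^{-1}g$ equals $f^{-1}$ near the end $y$ of $B$ and is the identity near $b$, so $B$ satisfies (ii). Any other orbital of $G$ in $A$ lies in $(a,y)$, where $g$ is the identity, and so satisfies (i). If $ys<x$, the same argument applies with $h$ and $h^s$ exchanged and with $B=(ys,b)$. In that event $f^{-1}g$ equals $g$ near the end $ys$.

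As there are finitely many $A$, one $n$ serves for all of them. By hypothesis the last case occurs, so some orbital of $G$ satisfies (ii). □

*Proof of Theorem 1.* Let $h\in H$ approach exactly one end of some orbital of $H$.

**Step 1.** *Apply Lemma 2.4 to $H$ and $h$, obtaining $G=\langle f,g\rangle$, and put $k=f^{-1}g$.*

Since (ii) occurs, $k$ approaches exactly one end of some orbital of $G$. Moreover, if $k$ approaches both ends of an orbital $B$ of $G$, then $B$ satisfies neither (ii) nor (iii), so $G_B$ is cyclic.

**Step 2.** *Apply Lemma 2.4 to $G$ and $k$, obtaining a two-generator subgroup $L$ of $G$.*

An orbital $B$ of $L$ that satisfies (iii) is now an orbital of $G$ both of whose ends are approached by $k$. By Step 1, $G_B$ is cyclic, and so is its subgroup $L_B$. Hence each of the finitely many projections of $L$ is cyclic or isomorphic to $F$, and at least one is isomorphic to $F$. By Lemma 2.2, $F$ embeds in $L$, and therefore in $H$. □

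The device of cancelling equal slopes by passing to $f^{-1}g$ comes from Step 7 of [3], and the idea of discarding abelian projections comes from [3, Lemma 2.4]. What is new is Lemma 2.4 above, together with the observation that two applications of it suffice.
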